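\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\let\a\alpha
\let\b\beta
\let\g\gamma
\let\f\varphi
\def\lra{\longrightarrow}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\C{\mathbb C}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\O{\mathcal O}
\def\P{\mathbb P}
\def\W{\mathbb W}
\def\D{{\mathrm D}}
\def\T{{\mathrm T}}
\def\H{\operatorname{H}}
\def\h{\operatorname{h}}
\def\M{\mathrm{M}}
\def\N{\mathrm{N}}
\def\Hom{\operatorname{Hom}}
\def\Aut{\operatorname{Aut}}
\def\Coker{\operatorname{Coker}}

\begin{document}

\title[Plane sheaves with Hilbert polynomial $6m+3$]
{On the minimal resolutions and the moduli space of semi-stable plane
sheaves with Hilbert polynomial $6m+3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

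\begin{abstract}
We give a short proof of Maican's classification of the semi-stable sheaves
on the complex projective plane with Hilbert polynomial $6m+3$. We also
reprove his result that their moduli space, with two subvarieties of
codimension $2$ removed, is an open subset of the blow-up of a Kronecker
moduli space at one point.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note returns to the main result of \cite{maican}. Let $\M$ be the moduli
space of Gieseker semi-stable sheaves on $\P^2=\P^2(\C)$ with Hilbert
polynomial $6m+3$. The result has two parts: a list of all these sheaves, and
a comparison of $\M$ with the Kronecker moduli space $\N=\N(6,3,3)$ of
$3\times3$-matrices of quadratic forms.

The list is in the table below. We write $W_i$ for the set of injective
morphisms $\f$ satisfying the conditions of row $i$, and $X_i\subset\M$ for
the set of classes of their cokernels. We write $\Sigma$ for the set of
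classes $[\O_C\oplus\O_Q(1)]$, where $C$ is a conic and $Q$ is a quartic.

\begin{table}[ht]
{\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
type & cohomology & $\f\colon\A\to\B$ & codim.\\
\hline\hline
$0$ & $(0,0,0)$ & $3\O(-2)\to3\O$ & $0$\\
\hline
$1$ & $(0,0,1)$ & $3\O(-2)\oplus\O(-1)\to\O(-1)\oplus3\O$ & $1$\\
 & & $\f_{12}=0$, $\f$ is equivalent to no matrix in \eqref{forms} & \\
\hline
$2$ & $(0,0,2)$ & $3\O(-2)\oplus2\O(-1)\to2\O(-1)\oplus3\O$ & $4$\\
 & & $\f_{12}=0$; $\f_{11}$, $\f_{22}$ semi-stable Kronecker modules & \\
\hline
$3$ & $(0,1,3)$ & $\O(-3)\oplus3\O(-1)\to4\O$ & $4$\\
 & & $\f_{12}$ a semi-stable Kronecker module & \\
\hline
$3^\D$ & $(1,0,3)$ & $4\O(-2)\to3\O(-1)\oplus\O(1)$ & $4$\\
 & & $\f_{11}$ a semi-stable Kronecker module & \\
\hline
$4$ & $(1,1,3)$ & $\O(-3)\oplus\O(-2)\to\O\oplus\O(1)$ & $5$\\
 & & $\f_{12}\ne0$ & \\
\hline
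$5$ & $(1,1,4)$ &
$\O(-3)\oplus\O(-2)\oplus\O(-1)\to\O(-1)\oplus\O\oplus\O(1)$ & $6$\\
 & & $\f_{13}=0$, $\f_{12}\ne0$, $\f_{23}\ne0$,
 $\f_{12}\nmid\f_{11}$, $\f_{23}\nmid\f_{33}$ & \\
\hline
$6$ & $(2,2,6)$ & $2\O(-3)\oplus\O\to\O(-2)\oplus2\O(1)$ & $8$\\
 & & $\f_{11}$ and $\f_{22}$ each have linearly independent entries & \\
\hline
$7$ & $(3,3,8)$ & $\O(-4)\to\O(2)$ & $10$\\
\hline
\end{tabular}}
\end{table}

The second column is the triple
$(\h^0(\F(-1)),\h^1(\F),\h^0(\F\otimes\Omega^1(1)))$ for $\F=\Coker(\f)$.
The matrices excluded in type $1$ are
\begin{equation}\label{forms}
\begin{bmatrix}
\star&0&0&0\\ \star&\star&\star&\star\\
\star&\star&\star&\star\\ \star&\star&\star&\star
\end{bmatrix},\quad
\begin{bmatrix}
\star&\star&0&0\\ \star&\star&0&0\\
\star&\star&\star&\star\\ \star&\star&\star&\star
\end{bmatrix},\quad
\begin{bmatrix}
\star&\star&\star&0\\ \star&\star&\star&0\\
\star&\star&\star&0\\ \star&\star&\star&\star
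\end{bmatrix}.
\end{equation}

\begin{theorem}[Maican]\label{thmA}
A sheaf on $\P^2$ with Hilbert polynomial $6m+3$ is semi-stable if and only
if it is the cokernel of a morphism in one of the sets $W_i$. Its cohomology
is as in the table and determines $i$. Each $X_i$ is irreducible of the
stated codimension.

The sheaves of types $2,5,6,7$ are stable. A sheaf of type $4$ is stable if
and only if $\f_{12}$ divides neither $\f_{11}$ nor $\f_{22}$. The $X_i$ are
pairwise disjoint, except that any two of $X_3$, $X_{3^\D}$, $X_4$ meet in
$\Sigma$. They are locally closed, provided $\Sigma$ is removed from $X_3$
and $X_{3^\D}$.
\end{theorem}

Let $W_{11}$, respectively $W_{11}^\D$, be the subset of $W_1$ on which the
entries of $\f_{11}$, respectively of $\f_{22}$, are linearly dependent. Let
$W_{10}$ be the complement of their union in $W_1$. Denote the images in $\M$
by $X_{11}$, $X_{11}^\D$, $X_{10}$, and put $X=X_0\cup X_{10}$. Let
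$u=[\,x\ y\ z\,]$ be the row of homogeneous coordinates. Let $B$ be the
blow-up of $\N$ at the point $s$ given by the matrix $u^\T u$.

\begin{theorem}[Maican]\label{thmB}
The set $X$ is open in $\M$. Its complement has two irreducible components,
the closures of $X_{11}$ and of $X_{11}^\D$, both of codimension $2$. There
is an open immersion $X\to B$ which maps $X_0$ onto the open subset
$\{\det\ne0\}$ of $\N$, and $X_{10}$ onto a non-empty open subset of the
exceptional divisor $\P^{36}$.
\end{theorem}

The proof in \cite{maican} goes stratum by stratum, using Beilinson monads and
spectral sequences and quotients by non-reductive groups. It takes several
rows of the table from \cite{two-notions}, and it draws on the
classifications in multiplicities $4$ and $5$ and for the polynomials $6m+1$
and $6m+2$. The later account \cite{sextics} continues with the same methods.
None of these tools or classifications is used here. One inequality for
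minimal resolutions gives all nine pairs $(\A,\B)$. Duality reduces
semi-stability to a test on subsheaves with at most two generators. The
blow-up comes from an injective morphism and Zariski's Main Theorem. The paper
\cite{maican} also has supplementary results on individual strata (bundle
structures, generic members, the union $X_4\cup X_5$). We do not need these
and do not reprove them.

Several ingredients are borrowed. The spectrum of a one-dimensional sheaf, and
the absence of gaps in it, go back to Le Potier \cite{lepotier}. They were
used to stratify moduli spaces by Yuan \cite{yuan} and by Choi and Chung
\cite{choi-chung}. Restrictions on Betti numbers of the kind found in
\ref{overlap} appear, for critical Cohen--Macaulay modules, in De Naeghel's
paper \cite{denaeghel}. Maican also tests semi-stability by lifting a subsheaf
to a map of resolutions, and degenerates sheaves by letting points collide.
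The formula for the map to $\N$ is that of \cite{maican}, which follows
4.3 \cite{drezet-maican}.

\medskip
\noindent{\sc Notations and standard facts.}
A sheaf with Hilbert polynomial $dm+\chi$ has multiplicity $d$ and slope
$\chi/d$. We put $\eta(\F)=\h^0(\F\otimes\Omega^1(1))$. The component
$\f_{ij}$ goes from the $j$-th term of $\A$ to the $i$-th term of $\B$, in the
order written. Equivalence refers to the action of $\Aut(\A)\times\Aut(\B)$.
We use the following general results.

\begin{enumerate}
\item[(F1)] A pure one-dimensional sheaf $\F$ has a minimal resolution
$0\to\A\stackrel{\f}{\to}\B\to\F\to0$, unique up to equivalence. Here $\A$ and
$\B$ are sums of line bundles, and \emph{minimal} means that $\f$ has no
non-zero constant entry. This is the minimal free resolution of the
Cohen--Macaulay module $\bigoplus_k\H^0(\F(k))$, see \cite{eisenbud}.
Conversely, the cokernel of an injective square matrix is pure. Morphisms of
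sheaves lift to the resolutions, because $\H^1(\A(k))=0$ for all $k$.

\item[(F2)] The functor $\F^\vee={\mathcal Ext}^1(\F,\O(-2))$ is an exact
duality on pure one-dimensional sheaves, see 1.1 \cite{huybrechts-lehn}. It
replaces $\f$ by $\f^\T\colon\B^*(-2)\to\A^*(-2)$ and the slope $p$ by $1-p$,
so it preserves semi-stability and stability. Serre duality gives
$\H^1(\F)^*\simeq\H^0(\F^\vee(-1))$.

\item[(F3)] The variety $\M$ is irreducible of dimension $37$. It is a good
quotient $\pi\colon R\to\M$ of a smooth open subset $R$ of a Quot scheme by a
special linear group. The fibres $\F_t$ of the flat family on $R$ are all the
semi-stable sheaves with Hilbert polynomial $6m+3$, see
\cite{lepotier, simpson}. The components of $R$ are disjoint, closed and
invariant, so $R$ is irreducible too.

\item[(F4)] A Kronecker module $p\O(a)\to q\O(b)$ is semi-stable (stable) if
$q'/p'\ge q/p$ (respectively $>$) whenever it maps a summand $p'\O(a)$ into a
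summand $q'\O(b)$, with $p'>0$ and $q'<q$. Put $\W=\Hom(3\O(-2),3\O)$. The
normal variety
$\N=\operatorname{Proj}\C[\W]^{\operatorname{SL}_3\times\operatorname{SL}_3}$
is the good quotient $\g\colon\W^{\mathrm{ss}}\to\N$ by
$(\operatorname{GL}_3\times\operatorname{GL}_3)/\C^*$. Over the stable locus
$\g$ is a principal bundle. See \cite{king} and 4.2 \cite{huybrechts-lehn}.
\end{enumerate}

\section{The nine resolutions}

Let $\f\colon\A\to\B$ be the minimal resolution of a pure one-dimensional
sheaf $\F$. Write
\[
\A=\bigoplus_{i=1}^n\O(a_i),\quad \B=\bigoplus_{i=1}^n\O(b_i),\qquad
a_1\ge\dots\ge a_n,\quad b_1\ge\dots\ge b_n.
\]
By minimality the entry $\O(a_i)\to\O(b_j)$ vanishes if $a_i\ge b_j$. It
follows that $a_i<b_i$: otherwise $\f$ would map the first $i$ summands of
$\A$ into the first $i-1$ summands of $\B$. The \emph{spectrum} of $\F$ is the
union, with multiplicities, of the intervals $I_i=\{a_i+1,\dots,b_i\}$. Since
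$\chi(\O(k))-\chi(\O(k-1))=k+1$, and similarly for $\h^0$, we have
\begin{equation}\label{chi}
\chi(\F(m))=\sum_k(m+k+1),\qquad \h^0(\F(m))=\sum_k\max(m+k+1,0),
\end{equation}
where $k$ runs through the spectrum. Thus the slope of $\F$ is one more than
the mean of its spectrum.

Let $m_k$ be the number of intervals containing $k$, and $r_k$ the number
containing both $k$ and $k+1$. Counting the ends of the intervals gives
\begin{equation}\label{terms}
\A=\bigoplus_k(m_{k+1}-r_k)\O(k),\qquad \B=\bigoplus_k(m_k-r_k)\O(k).
\end{equation}

If $\f$ maps a non-zero direct summand $\A'$ into a direct summand $\B'$ of
the same rank, we call $\A'\to\B'$ a \emph{block} of $\f$. In that case
$\A/\A'\to\B/\B'$ has non-zero determinant, so the cokernel of a block is a
subsheaf of $\F$.

\begin{prop}\label{overlap}
Let $\F$ be semi-stable, and let $k_-$ and $k_+$ be the least and greatest
members of its spectrum. Then
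\[
1\le r_k\le\min(m_k,m_{k+1})\qquad\text{for }k_-\le k<k_+.
\]
In particular, the spectrum has no gaps.
\end{prop}

\begin{proof}
The upper bound is obvious. If $r_k=0$, then each index $i$ satisfies either
$a_i\ge k$ or $b_i\le k$, and both kinds occur. By minimality the indices of
the first kind form a block. The spectrum of its cokernel consists of the
members greater than $k$ of the spectrum of $\F$. This subsheaf destabilises
$\F$.
\end{proof}

\begin{prop}\label{nine}
Let $\F$ be semi-stable.

\emph{(i)} If its Hilbert polynomial is $6m+3$, then $(\A,\B)$ is one of the
nine pairs in the table, and $\F$ has the cohomology listed there.

\emph{(ii)} For the following Hilbert polynomials the possibilities are
\[
\begin{array}{rl}
m+1: & \O(-1)\to\O,\\
2m+1: & \O(-2)\to\O,\\
2m+2: & 2\O(-1)\to2\O,\\
3m+2: & \O(-2)\oplus\O(-1)\to2\O,\\
4m+2: & 2\O(-2)\to2\O,\quad 2\O(-2)\oplus\O(-1)\to\O(-1)\oplus2\O,\\
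 & \text{or}\quad\O(-3)\to\O(1).
\end{array}
\]
In the three cases with polynomial $4m+2$ we have $\eta(\F)=0,1,3$,
respectively.
\end{prop}

\begin{proof}
(i) The spectrum consists of six integers with sum $-3$ and without gaps, so
it contains $0$ and $-1$. If it contains $2$, then it contains $2,1,0,-1$ and
two more members with sum $-5$. These must be $-2,-3$, and we are in type $7$.
By the symmetry $k\mapsto-1-k$, the same holds if it contains $-3$. Otherwise
\[
m_1+m_0+m_{-1}+m_{-2}=6,\qquad m_0-m_{-1}=3(m_{-2}-m_1),\qquad m_0,m_{-1}\ge1.
\]
There are five solutions. For each of them \ref{overlap} forces $r_k=1$ for
$k_-\le k<k_+$, $k\ne-1$. Formula \eqref{terms} then gives the type:
\[
\begin{array}{c|c|c}
(m_1,m_0,m_{-1},m_{-2}) & r_{-1} & \text{type}\\ \hline
(0,3,3,0) & 3,\ 2,\ 1 & 0,\ 1,\ 2\\
(0,4,1,1) & 1 & 3\\
(1,1,4,0) & 1 & 3^\D\\
(1,2,2,1) & 2,\ 1 & 4,\ 5\\
(2,1,1,2) & 1 & 6
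\end{array}
\]
By the Euler sequence, $\eta(\F)$ is the dimension of the kernel of
$u\colon3\H^0(\F)\to\H^0(\F(1))$. The cokernel of this map counts the summands
$\O(-1)$ of $\B$. Hence
\[
\eta(\F)=3\h^0(\F)-\h^0(\F(1))+m_{-1}-r_{-1}.
\]
Together with \eqref{chi}, this gives the cohomology.

(ii) The spectra without gaps are, in order, $(0)$; $(0,-1)$; $(0,0)$;
$(0,0,-1)$; and $(0,0,-1,-1)$ or $(1,0,-1,-2)$. Apply \ref{overlap},
\eqref{terms} and the formula for $\eta$.
\end{proof}

\section{The semi-stability conditions}

\begin{prop}\label{test}
Let $\F$ be pure with Hilbert polynomial $6m+3$ and not semi-stable. After
possibly replacing $\F$ by $\F^\vee$, there are morphisms
\[
\a\colon\A'\to\A,\qquad \f'\colon\A'\to\B',\qquad \b\colon\B'\to\B,
\]
with $\a$ injective and $\f\a=\b\f'$, of one of the following kinds:
\begin{enumerate}
\item[(a)] $\A'=\O(-2)$ and $\B'=\O(t)$ with $t\ge1$;
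\item[(b)] $\A'=\O(-1)$, $\B'=\O$, and $\b$ does not factor through $\f$;
\item[(c)] $\A'=\O(-2)\oplus\O(-1)$ and $\B'=2\O$.
\end{enumerate}
\end{prop}

\begin{proof}
Take a saturated subsheaf $\F'$ of slope greater than $1/2$. Then
$(\F/\F')^\vee\subset\F^\vee$ also has slope greater than $1/2$, and one of
these two sheaves has multiplicity at most $3$. We may assume it is $\F'$.

Among the subsheaves of $\F$ of slope greater than $1/2$, choose $\G$ with
least multiplicity, and then with least Euler characteristic. The first choice
makes $\G$ semi-stable. Since $\G$ has subsheaves of colength $1$, the second
makes its Hilbert polynomial $m+1$, $2m+2$ or $3m+2$. Let
$\f'\colon\A'\to\B'$ be its resolution from \ref{nine}(ii), and lift the
inclusion $\G\subset\F$ to a pair $(\a,\b)$. The induced map
$\H^0(\B')=\H^0(\G)\to\H^0(\F)$ is injective.

If $\b$ is injective, then so is $\a$, and we obtain (b) or (c). For $2m+2$ we
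first restrict to $\O(-2)\oplus\O(-1)\subset2\O(-1)$.

Otherwise $\B'=2\O$ and $\b$ has rank $1$. The saturation of its image is a
line bundle $\O(t)$ with two independent sections, so $t\ge1$. We have
$\b\f'\ne0$, because $\f'$ is generically surjective. Composing with a
morphism $\O(-2)\to\A'$ that is not killed by $\b\f'$, we obtain (a).
\end{proof}

\begin{prop}\label{conditions}
Let $(\A,\B)$ be one of the nine pairs, and let $\f\colon\A\to\B$ be injective
and minimal. Then $\Coker(\f)$ is semi-stable if and only if $\f$ satisfies
the conditions in the table.
\end{prop}

\begin{proof}
Transposition exchanges rows $3$ and $3^\D$ of the table and preserves every
other row, conditions included. If a condition fails, then $\f$ or $\f^\T$ has
one of the following blocks, whose cokernel is destabilising:
\[
\begin{array}{c|c|c}
\text{types} & \text{block} & \text{slope}\\ \hline
1,\ 2,\ 3,\ 3^\D,\ 5 & j\O(-1)\to j\O & 1\\
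1 & \O(-2)\oplus\O(-1)\to2\O & 2/3\\
4 & \O(-2)\to\O(1) & 1\\
5 & \O(-1)\to\O(1) & 3/2\\
6 & \O\to\O(1) & 2
\end{array}
\]
Conversely, assume that the conditions hold. It suffices to exclude the three
cases of \ref{test} for each type.

\emph{Types $0,1,2,3$.} Let $p\O(-1)$ be the part of $\A$ of degree $-1$, so
that $p$ equals the type, and let $q\O$ be the part of $\B$ of degree $0$. The
conditions forbid all blocks $j\O(-1)\to j\O$. Case (a) is impossible because
$\Hom(\O(t),\B)=0$. Case (b) gives a forbidden block with $j=1$.

In case (c), $\b$ embeds $2\O$ as a summand of $q\O$. If $\a$ has a non-zero
component $\O(-2)\to\O(-2)$, then its image is a direct summand and $\f'$ is a
block. In type $1$ this is the second matrix of \eqref{forms}. In type $2$ it
gives a zero column in $\f_{11}$, contradicting semi-stability.

Otherwise $\a$ lands in $p\O(-1)$, so the map $p\O(-1)\to q\O/2\O$ has rank at
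most $p-2$. For $p=2$ this gives a block with $j=2$. For $p=3$ we have a
$2\times3$-matrix of linear forms of rank at most $1$. It is the product of a
column and a row, one of which is constant. This gives a block with $j=3$ or
$j=2$.

\emph{Types $3^\D,4,7$.} Here $\Hom(\O(-1),\A)=0$, so only (a) can occur. In
type $3^\D$ it gives a zero column in $\f_{11}$, and in type $4$ it gives
$\f_{12}=0$. In type $7$ we have $\Hom(\O(-2),\A)=0$.

\emph{Type $5$.} In case (a) write $\a=(0,\lambda,\ell)^\T$. The first two
entries of $\f\a$ vanish, so $\lambda\f_{12}=0$ and
$\lambda\f_{22}+\ell\f_{23}=0$. Hence $\a=0$. In case (b) the linear form
$\f'$ divides both $\f_{23}$ and $\f_{33}$, so $\f_{23}\mid\f_{33}$. In case
(c), $\a$ is an isomorphism onto the last two summands of $\A$ and the first
row of $\b$ is zero, so $\f_{12}=0$.

\emph{Type $6$.} The image of $\a$ lies in the summand $\O$. This excludes
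(c), and in the other cases it gives $g\f_{22}=\b\f'$ with $g$ a non-zero
form. In case (a) the entries of $\b$ are constants, so those of $\f_{22}$ are
dependent. In case (b), $\f'$ divides $g$ because the entries of $\f_{22}$ are
coprime. Then $\b$ factors through $\f$.
\end{proof}

Propositions \ref{nine} and \ref{conditions} complete the classification of
the sheaves.

\section{The strata and their codimensions}

\begin{prop}\label{dimension}
Each $W_i$ is non-empty and irreducible, and its general member has
irreducible determinant. Each $X_i$ has the codimension given in the table.
\end{prop}

\begin{proof}
By \ref{conditions} and the openness of semi-stability, $W_i$ is open in the
vector space of minimal morphisms. In all nine cases $a_j<b_{j+1}$ for $j<n$.
Consider the sum of the maps
\begin{gather*}
x^{b_j-a_j}\colon\O(a_j)\to\O(b_j),\qquad
y^{b_{j+1}-a_j}\colon\O(a_j)\to\O(b_{j+1}),\\
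y^{b_1-a_n-1}z\colon\O(a_n)\to\O(b_1).
\end{gather*}
This \emph{cyclic matrix} is minimal, and its determinant $x^6\pm y^5z$ is
irreducible. Whenever $\det(\f)$ is irreducible, $\Coker(\f)$ is torsion-free
of rank $1$ on an integral curve, hence stable. This proves the first
statement.

By (F1), the fibres of $W_i\to X_i$ over stable points are orbits of
$\Aut(\A)\times\Aut(\B)$. Stable sheaves are simple, so the stabiliser of $\f$
consists of the pairs $(\lambda+\sigma\f,\lambda+\f\sigma)$ with
$\lambda\in\C^*$ and $\sigma\in\Hom(\B,\A)$. The dimensions are therefore as
follows, type $3^\D$ being the same as type $3$:
\[
\begin{array}{c|cccccccc}
i&0&1&2&3&4&5&6&7\\ \hline
W_i&54&72&90&76&41&59&72&28\\
\Aut(\A)\times\Aut(\B)&18&38&62&44&10&30&50&2\\
\text{stabiliser}&1&2&5&1&1&2&7&1\\ \hline
X_i&37&36&33&33&32&31&29&27
\end{array}
\]
Since $\dim\M=37$, this gives the codimensions.
\end{proof}

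\begin{prop}\label{proper}
\emph{(i)} The number $\eta(\F)$ depends only on $[\F]\in\M$. If $\F$ is
properly semi-stable, then $\eta(\F)\in\{0,1,3\}$, and $\eta(\F)=3$ implies
$[\F]\in\Sigma$.

\emph{(ii)} The set $\Sigma$ is contained in each of $X_3$, $X_{3^\D}$, $X_4$.

\emph{(iii)} The cokernel of $\f\in W_4$ is properly semi-stable if and only
if $\f_{12}$ divides $\f_{11}$ or $\f_{22}$.

\emph{(iv)} The cokernel $\F$ of $\f\in W_{10}$ is stable, and both $\F$ and
$\F^\vee$ are globally generated.
\end{prop}

\begin{proof}
(i) Let $\F$ be properly semi-stable. Its Jordan--H\"older factors have even
multiplicity, so the first or the last has multiplicity $2$. By
\ref{nine}(ii), $\F$ is an extension, in one order or the other, of a sheaf
$\O_C$, with $C$ a conic, and a semi-stable sheaf $\G$ with Hilbert polynomial
$4m+2$.

The bundles $\Omega^1(\pm1)$ have no cohomology, so neither does
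$\O_C\otimes\Omega^1(1)$. Thus $\eta(\F)=\eta(\G)\in\{0,1,3\}$, the value $3$
occurring only for $\G=\O_Q(1)$. If $\G$ is stable, it is determined by
$[\F]$. If not, all the factors of $\F$ are structure sheaves of conics and
$\eta(\F)=0$.

(ii) The sheaf $\O_C\oplus\O_Q(1)$ comes from $W_4$; in particular its
summands are semi-stable. For type $3^\D$ we use the example from
4.5 \cite{maican}. Write the equations of $C$ and $Q$ as $u\ell$ and $fu^\T$,
with $\ell$ a column of linear forms and $f$ a row of cubic forms. Let $K$ be
the middle map in the Koszul complex of $x,y,z$, and put
\[
\f=\begin{bmatrix}\ell&K\\0&f\end{bmatrix}\colon
4\O(-2)\lra3\O(-1)\oplus\O(1).
\]
The map $[\,\ell\ K\,]$ has cokernel $\O_C$ and kernel $\O(-3)$, embedded by
$u^\T$ in the last three summands. By the snake lemma $\f$ is injective and
its cokernel is an extension of $\O_C$ by $\O_Q(1)$. This sheaf has type
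$3^\D$. Its dual has type $3$ and the same class in $\M$.

(iii) If $\f_{12}\mid\f_{22}$, then $\f$ has a block $\O(-2)\to\O$, of slope
$1/2$. Conversely, suppose that $\O_C\subset\F$ for a conic $C=\{g=0\}$.
Lifting the inclusion gives $\lambda(\f_{12},\f_{22})=g\cdot(c,\ell)\ne0$,
with $\lambda,c$ constants. As $\f_{12}\ne0$, we get $\f_{12}\mid\f_{22}$. The
case of a quotient $\O_C$ is dual and corresponds to $\f_{12}\mid\f_{11}$.

(iv) The quotient of $\F$ by the subsheaf generated by its sections is
$\Coker(\f_{11})=0$. The same applies to $\F^\vee$. If $\F$ were properly
semi-stable, then $\F$ or $\F^\vee$ would have a quotient $\G$ as in (i), with
$\eta(\G)=1$. Such a $\G$ is not globally generated, by \ref{nine}(ii),
because no morphism $2\O(-2)\to\O(-1)$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Everything except local closedness follows from \ref{nine},
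\ref{conditions}, \ref{dimension} and \ref{proper}. The map $\pi$ sends closed
invariant sets to closed sets, so $\eta$ is upper semicontinuous on $\M$. Its
level sets are therefore locally closed. They are $X_0$, $X_1$, $X_2$, $X_5$,
$X_6$, $X_7$ and $X_3\cup X_{3^\D}\cup X_4$. In the last one, the closed
conditions $\h^1(\F)>0$ and $\h^0(\F(-1))>0$ on $R$ give the closed subsets
$X_3\cup X_4$ and $X_{3^\D}\cup X_4$. Their intersection is $X_4$, and their
differences are $X_3\setminus\Sigma$ and $X_{3^\D}\setminus\Sigma$.
\end{proof}

\begin{remark}
Our $X_4$ is that of \cite{sextics}. In \cite{maican} the symbol denotes the
stable part $X_4\setminus\Sigma$. By \ref{proper}(ii), the strata cover $\M$
with either convention. The proviso about $\Sigma$ in Theorem \ref{thmA}
cannot be dropped: the set $X_4\setminus\Sigma$ lies in
$\overline{X}_3\setminus X_3$ by 5.4 \cite{maican}, while its closure contains
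$\Sigma\subset X_3$.
\end{remark}

\section{The two subvarieties of codimension $2$}

For $c\in\C$ and $\mu\in\W$ put
\[
\f(c,\mu)=\begin{bmatrix}u&c\\ \mu&u^\T\end{bmatrix}\colon
3\O(-2)\oplus\O(-1)\lra\O(-1)\oplus3\O.
\]
Up to equivalence, $W_{10}$ consists of the injective morphisms $\f(0,\mu)$.
For $c\ne0$ we can cancel $\O(-1)$, which gives
\begin{equation}\label{cancel}
\Coker\f(c,\mu)\simeq\Coker(u^\T u-c\mu).
\end{equation}

\begin{prop}\label{families}
Let $t_0\in R$. If $\F_{t_0}$ has type $0$, then near $t_0$ we have
$\F_t\simeq\Coker\psi(t)$ for a regular map $\psi$ to $W_0$. If $\F_{t_0}$
comes from $W_{10}$, then near $t_0$ we have
$\F_t\simeq\Coker\f(c(t),\mu(t))$, with $c$, $\mu$ regular and $c(t_0)=0$.
The set $X$ is open.
\end{prop}

\begin{proof}
In a flat family, the sections of a fibre with vanishing $\H^1$ extend to a
neighbourhood, by cohomology and base change. Let $\A\to\B$ be the minimal
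resolution of $\F_{t_0}$. Since $\H^1(\F_{t_0})=\H^1(\F_{t_0}(1))=0$, the
surjection $\B\to\F_{t_0}$ extends to a surjection near $t_0$. Its kernel is a
flat family with fibre $\A$ at $t_0$. Since $\H^1(\A(k))=0$ for all $k$, the
identity of $\A$ extends to an isomorphism of the constant family with this
kernel near $t_0$. Thus the resolution extends.

In the second case the entries of $\f_{11}(t)$ and of $\f_{22}(t)$ remain
bases of the linear forms near $t_0$. Changes of basis in $3\O(-2)$ and $3\O$,
regular in $t$, turn them into $u$ and $u^\T$.

By \eqref{cancel}, the points of $R$ whose sheaves come from $W_0$ or $W_{10}$
form an open set. This set is $\pi^{-1}(X)$, by \ref{proper}(i) and (iv).
Hence $X$ is open.
\end{proof}

\begin{prop}\label{complement}
The irreducible components of $\M\setminus X$ are the closures of $X_{11}$ and
of $X_{11}^\D$. They are distinct and have codimension $2$.
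\end{prop}

\begin{proof}
The set $W_{11}$ is open in an irreducible hypersurface, given by the
determinant of the coefficients of $\f_{11}$. It contains the cyclic matrix,
whose cokernel is stable. The count in \ref{dimension} gives $\dim X_{11}=35$,
and likewise for $X_{11}^\D$. A general member of $W_{11}$ has stable cokernel
and is not in $W_{11}^\D$, so the two closures differ. Let $Y$ be their union.
It is disjoint from $X$ by \ref{proper} and \ref{families}. We must show that
$Y$ contains every $X_i$ other than $X_0$ and $X_1$.

Let $\f\in W_2$. Every pencil of $3\times3$-matrices has a singular member, so
we may assume that the first row of $\f_{11}$ has dependent entries. Insert a
constant $\varepsilon$ in the second row of the zero matrix $\f_{12}$. For
general $\varepsilon$ the cokernel is still semi-stable. Cancelling $\O(-1)$
does not alter the first row, so it yields a member of $W_{11}$. Letting
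$\varepsilon$ tend to $0$ shows that $X_2\subset Y$.

By \ref{dimension} it now suffices to prove that $[\F]\in Y$ whenever $\F$ is
torsion-free of rank $1$ on an integral sextic $C$ and $[\F]\notin X$. We use
induction on $e(\F)=\h^1(\F)+\h^1(\F^\vee)$. If $e(\F)=0$, then $\F$ has type
$1$ or $2$, and we are done.

Suppose that $\h^1(\F)>0$. Consider the irreducible family of stable sheaves
$\F'=\F(P'-P)$, where $P,P'$ are smooth points of $C$. It contains $\F$.
Subtracting a general point lowers a non-zero $\h^0$ by one. By Serre duality,
adding a general point lowers a non-zero $\h^1$ by one. So, for general $P$
and then general $P'$,
\[
\h^1(\F(-P))=\h^1(\F),\qquad \h^1(\F')=\h^1(\F)-1.
\]
It follows that $\H^0(\F')=\H^0(\F(-P))$, so all sections of $\F'$ vanish at
$P'$. Sheaves giving points of $X$ are globally generated, hence
$[\F']\notin X$. By semicontinuity $\h^1(\F'^\vee)\le\h^1(\F^\vee)$, hence
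$e(\F')<e(\F)$. By induction $[\F']\in Y$ for a dense set of pairs $(P,P')$.
As $Y$ is closed, $[\F]\in Y$.

If instead $\h^1(\F^\vee)>0$, the same argument applies to the dual family
$\F'^\vee=\F^\vee(P-P')$.
\end{proof}

\section{The open subset $X$ as part of a blow-up}

The coefficients of $\det(\psi)$ are invariants of
$\operatorname{SL}_3\times\operatorname{SL}_3$ on $\W$. Therefore
$W_0=\g^{-1}(\N_0)$ for the open subset $\N_0=\{\det\ne0\}$ of $\N$, and
$W_0\to\N_0$ is a good quotient.

The matrix $\psi_0=u^\T u$ has zero determinant. It is stable, because every
entry of an equivalent matrix is a product of two non-zero linear forms. The
tangent space to its orbit is
\[
T=\{u^\T a+bu \mid a \text{ a row and } b
\text{ a column of linear forms}\}\subset\W.
\]
By (F4), $s=\g(\psi_0)$ is a smooth point of $\N$, and $d\g$ identifies its
tangent space with $\W/T$, of dimension $54-17=37$. So $B$ is normal, it
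contains $\N_0$, and its exceptional divisor is $E=\P(\W/T)\simeq\P^{36}$.

Row and column operations show that $\f(0,\mu)$ is equivalent to
$\f(0,\lambda\mu+\tau)$ for all $\lambda\in\C^*$ and $\tau\in T$. Since
$\f(0,0)$ is not injective, we have $\mu\notin T$ whenever $\f(0,\mu)$ is
injective. Such a $\mu$ defines a point $\langle\mu\rangle\in E$, and this
point determines the cokernel of $\f(0,\mu)$.

\begin{prop}\label{blowup}
There is an open immersion $f\colon X\to B$ such that
\[
f([\Coker\psi])=\g(\psi)\ \text{ on } X_0,\qquad
f([\Coker\f(0,\mu)])=\langle\mu\rangle\ \text{ on } X_{10}.
\]
Its image is $\N_0\cup\{\langle\mu\rangle\in E\mid\det\f(0,\mu)\ne0\}$.
\end{prop}

\begin{proof}
By \ref{families} and the uniqueness of minimal resolutions, the first formula
defines an invariant morphism $\pi^{-1}(X_0)\to\N_0\subset B$. We extend it to
$\pi^{-1}(X)$.

Let $z_1,\dots,z_{37}$ be local parameters at $s$. The functions
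$z_j(\g(\psi_0-c\mu))$ are regular near $\{0\}\times\W$ in $\C\times\W$, and
they vanish for $c=0$. Thus
\[
z_j(\g(\psi_0-c\mu))=-c\,g_j(c,\mu),\qquad g_j(0,\mu)=dz_j(d\g(\mu)),
\]
with $g_j$ regular. If $\mu\notin T$, the numbers $g_j(0,\mu)$ are not all
zero. So
\[
(c,\mu)\longmapsto\big(\g(\psi_0-c\mu),\,[g_1:\dots:g_{37}]\big)
\]
is a morphism to $B$ near $(0,\mu)$, with value $\langle\mu\rangle$ at that
point. Compose it with the map $t\mapsto(c(t),\mu(t))$ of \ref{families}. By
\eqref{cancel}, the result agrees with our morphism wherever $c(t)\ne0$.

As $\pi^{-1}(X_0)$ is dense in the variety $R$, these local extensions glue to
an invariant morphism $\pi^{-1}(X)\to B$. Since $\pi$ is a good quotient, it
descends to a morphism $f\colon X\to B$ satisfying both formulas.

The map $f$ is injective on $X_0$, because the invariant morphism $W_0\to X_0$
factors through $\N_0$. It is injective on $X_{10}$, because
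$\langle\mu\rangle$ determines the cokernel. The two images are disjoint. Thus
$f$ is an injective morphism between irreducible complex varieties of
dimension $37$, hence birational. Since $B$ is normal, Zariski's Main Theorem
shows that $f$ is an open immersion. The image is read off from the formulas.
\end{proof}

The set $W_{10}$ is non-empty, since a general member of $W_1$ belongs to it.
Theorem \ref{thmB} now follows from \ref{families}, \ref{complement} and
\ref{blowup}.

\end{document}
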